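# Hyperdiffusion and giant ballistic diffusion for the tempered fractional Langevin motion in a tilted periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free particle obeying the tempered fractional Langevin equation (tfLe) is known to diffuse ballistically at long times. This paper extends that law to the nonlinear tfLe in a periodic potential tilted by a force $F$. For every Hurst index $H\in(0,1)$, every smooth periodic potential and every $F\neq0$, we prove that the particle runs away after a random delay and that its mean squared displacement is asymptotic to $D_2t^2$, with $0<D_2<\infty$. For a non-constant potential and $F\to0$ we obtain $D_2=e^{2\Lambda+o(\Lambda)}$, where $\Lambda$ is an explicit multiple of $|F|^{-1/(H+1)}$. The ballistic stage is preceded by hyperdiffusion: up to a factor $e^{o(\Lambda)}$, the mean squared displacement is $t^5e^{-\Lambda}$ between the times $e^{\Lambda/3}$ and $e^{\Lambda}$. Such hyperdiffusion and giant enhancement were previously seen in simulations with exponential memory kernels.

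## 1. Introduction

The spreading of a particle in a medium with memory depends on both the medium and the applied forces. It is usually measured by the mean squared displacement (MSD) $\langle(\Delta x)^2\rangle=\langle[x(t)-\langle x(t)\rangle]^2\rangle\sim t^\nu$. The motion is normal for $\nu=1$, ballistic for $\nu=2$ and hyperdiffusive for $\nu>2$. For a generalized Langevin equation with a constant or linear force, the trajectory is Gaussian and $\nu$ can be read off from a Laplace transform. A nonlinear force removes both advantages.

The tempered fractional Brownian motion of Meerschaert and Sabzikar [1] is
$$B(t)=Z(t)-Z(0),\qquad Z(t)=\int_{-\infty}^t(t-r)^{H-\frac12}e^{-\lambda(t-r)}\,dW_r, \tag{1.1}$$
where $W$ is a two-sided Brownian motion, $\lambda>0$ and $0<H<1$. Taking its derivative as internal noise gives the tfLe
$$m\ddot x=-\xi\int_0^tK(t-r)\dot x(r)\,dr-U'(x)+F+\sqrt{2k_BT\xi}\,\dot B(t),\qquad K(t)=2\langle\dot B(0)\dot B(t)\rangle . \tag{1.2}$$
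Chen, Wang and Deng [2] introduced this model. For $U=0$ and $F=0$ they found the transition $t^2\to t^{2-2H}\to t^2$, whose last stage, for a fixed initial velocity, is
$$\langle(\Delta x)^2\rangle\simeq\frac{k_BT(M-m)}{M^2}\,t^2,\qquad M=m+\frac{2\xi\Gamma(2H)}{(2\lambda)^{2H}} . \tag{1.3}$$
They also treated a harmonic potential approximately. The ballistic law is discussed further in [3]. Rigorous MSD asymptotics for linear generalized Langevin equations are given in [4, 5], and diffusive limits in untilted periodic potentials, for finite-dimensional memory with positive static friction, are studied in [6].

The static friction of the tfLe vanishes. For kernels of this kind in a tilted periodic potential, the closest earlier work is numerical. Siegle, Goychuk, Talkner and Hänggi [7] observed hyperdiffusion with exponents up to about 5. It was followed by apparently ballistic diffusion, with a coefficient that grew as $F$ decreased, but their runs at small $F$ did not reach the final regime. Siegle, Goychuk and Hänggi [8] found the same behavior for $K(t)=2\delta(t)-\lambda e^{-\lambda|t|}$, which is the case $H=\frac12$ of (1.2), and interpreted it as transient heating. Zhang and Bao [9] related hyperdiffusion to a random exit time from a "velocity trap", with a mean extracted from simulations. To our knowledge there is no proof of these phenomena, and no formula for the exit time or the enhancement, even at $H=\frac12$.

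This paper proves the ballistic law for all $H\in(0,1)$, all smooth periodic $U$ and all $F\ne0$. It also derives the hyperdiffusion exponent 5 and the sharp exponential orders of the exit time and the ballistic coefficient. The mechanism is a friction of order $|V|^{-2-2H}$ at large velocity $V$, so that any force wins above a critical velocity, as for runaway electrons [10]. We adapt the averaging over a fast oscillator of [11, 12] to non-Markovian noise by using the predicted path as the state variable, as in [13]. The escape estimates follow the exponential martingale and change of measure pattern of [14].

Section 2 separates the velocity into a slow and a fast part. Section 3 states the main theorem, describes the friction and the runaway time, and deduces the behavior of the MSD. Section 4 concludes, and the appendices contain the longer derivations.

## 2. Tempered fractional Langevin equation and its slow velocity

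We first give (1.2) a precise meaning and then solve its linear part. Throughout, $x(0)=0$, and the initial velocity $v_0$ is either a constant or Maxwellian and independent of $W$. The potential is smooth and periodic, $U(x)=\sum_{k\ne0}U_ke^{ikx}$. We write
$$g=-U',\qquad \beta=1/k_BT,\qquad q=\sqrt{2k_BT\xi}.$$
By reflection we may take $0<F\le F_0$, with $F_0$ arbitrary. Positive constants $C,c$ may change from line to line and never depend on $F$.

### 2.1. Response function

The variance of (1.1) is [1]
$$f(t)=\langle B^2(t)\rangle=\frac{2\Gamma(2H)}{(2\lambda)^{2H}}-\frac{2\Gamma(H+\frac12)}{\sqrt\pi}\Big(\frac t{2\lambda}\Big)^HK_H(\lambda t), \tag{2.1}$$
where $K_H$ is the modified Bessel function. Since $K$ is the second derivative of $f(|t|)$, we interpret (1.2) in the integrated form
$$m(v(t)-v_0)+\xi\int_0^tf'(t-r)v(r)\,dr=\int_0^t[F+g(x(r))]\,dr+qB(t),\qquad v=\dot x. \tag{2.2}$$
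With a tilde for Laplace transforms, this corresponds to $\tilde K(s)=s^2\tilde f(s)$, as in [2]. The kernel $f'$ is integrable and $g$ is Lipschitz, so (2.2) has a unique continuous adapted solution.

Let $\mathcal M(s)=m+\xi s\tilde f(s)$, so that $\mathcal M(0)=M$. Define
$$\tilde\chi=\frac1{s\mathcal M},\qquad \tilde h=\frac{q\Gamma(H+\frac12)}{(s+\lambda)^{H+1/2}\mathcal M},\qquad \chi_*=\chi-\frac1M,\qquad G(\tau)=\int_0^\tau\chi,\qquad h_1(\tau)=\int_0^\tau h. \tag{2.3}$$
Fix
$$\max(0,2H-1)<H'<H,\qquad 2\rho=\min\{2H,\ 2-2H,\ 1+H'-2H\}\in(0,1].$$
We write $a\in S^\gamma$ if $|a^{(n)}(\tau)|\le C_n\tau^{\gamma-1-n}e^{-2\kappa\tau}$ for all $n\ge0$ and $\tau>0$. Appendix A shows that, for a small enough $\kappa>0$,
$$\chi_*\in S^1,\qquad\chi'\in S^{2H},\qquad h\in S^{H+1/2}. \tag{2.4}$$
It also shows that on $(0,1]$, with $A_H=\Gamma^2(H+\frac12)/\sin\pi H$,
$$G=\frac\tau m-\frac{\xi A_H\,\tau^{1+2H}}{m^2\Gamma(2+2H)}+S^{2+2H+2\rho},\qquad h_1=\frac{q\Gamma(H+\frac12)\,\tau^{H+1/2}}{m\Gamma(H+\frac32)}+S^{H+3/2+2\rho}. \tag{2.5}$$

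### 2.2. Slow velocity and predicted path

Solving the linear part of (2.2) gives
$$v=mv_0\chi+\chi*(F+g(x))+q(B/m+\chi'*B).$$
Insert $B=Z-Z(0)$ and put $p_0=mv_0-qZ(0)$. Then $v(t)=V(t)+u_t(0)$, where the *slow velocity* is
$$V(t)=\frac1M\Big(p_0+Ft+\int_0^tg(x(r))\,dr\Big), \tag{2.6}$$
and, for $\tau\ge0$,
$$u_t(\tau)=\int_{-\infty}^th(t+\tau-r)\,dW_r+\int_0^t\chi_*(t+\tau-r)[F+g(x(r))]\,dr+u^0(t+\tau). \tag{2.7}$$
Here $u^0(t)=p_0\chi_*(t)-q\int_{-\infty}^0\chi'(t-r)Z(r)\,dr$ is a transient. Note that $|\dot V|\le C$. The Gaussian variable $V(0)$ has variance $k_BT(M-m)/M^2$ for constant $v_0$, and $k_BT/M$ for Maxwellian $v_0$.

The *predicted path* $y_t(\tau)=x(t)+V(t)\tau+\int_0^\tau u_t$ is known at time $t$ and satisfies
$$x(t+\tau)=y_t(\tau)+\int_t^{t+\tau}G(t+\tau-r)[F+g(x(r))]\,dr+\int_t^{t+\tau}h_1(t+\tau-r)\,dW_r. \tag{2.8}$$

Let $\alpha=H'-H+\frac12\in(0,\frac12)$ and $Y=|v_0|+\sup_{r\ge0}e^{-\kappa r}|Z(-r)|$. We measure the size of the noise by the continuous adapted process
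$$N_t=1+e^{-\kappa t}Y+\sup_{r>0}\frac{|W_t-W_{t-r}|}{r^\alpha e^{\kappa r}} .$$
Appendix A gives, for some $C_0\ge1$,
$$|u_t(\tau)|\le C_0N_t,\qquad|\partial_\tau^nu_t(\tau)|\le C_nN_t\,\tau^{H'-n}\quad(n\ge1). \tag{2.9}$$

Given a stopping time $s$, let $\zeta_i$ be one plus the $\alpha$-Hölder seminorm of $W$ on $[s+i-1,s+i]$. Splitting the increments of $W$ at the times $s+i$ yields
$$N_t\le e^{-\kappa(t-s)}N_s+C\sum_{i=1}^ne^{-\kappa(n-i)}\zeta_i,\qquad n-1\le t-s\le n. \tag{2.10}$$
The $\zeta_i$ are independent, identically distributed, and independent of the past at time $s$. By Fernique's theorem [15], $e^{c_0\zeta_i^2}$ and $e^{c_0N_0^2}$ have finite means for some $c_0>0$.

## 3. Tempered fractional Langevin equation with a tilted periodic potential

We now state the main result, and then derive it from estimates on the friction and the runaway time. Define
$$b=\frac{\xi\,\Gamma^2(H+\frac12)}{m^2}\sum_{k\ne0}|k|^{1-2H}|U_k|^2,\qquad V_c=\Big(\frac bF\Big)^{\frac1{2H+2}},\qquad\Lambda=\frac{H+1}{2(H+2)}\,\frac{MV_c^2}{k_BT}. \tag{3.1}$$

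**Theorem.** *Let $0<H<1$.*

*(i) For every $F>0$ there is a random variable $t_d$, with all moments finite, such that*
$$x(t)=\frac F{2M}(t-t_d)^2+o(t)\qquad(t\to\infty) \tag{3.2}$$
*almost surely and in mean square. Moreover $\langle(\Delta x)^2\rangle/t^2\to D_2(F)=(F/M)^2\,\mathrm{Var}\,t_d\in(0,\infty)$.*

*(ii) If $U$ is not constant, then as $F\to0$, $(\ln t_d)/\Lambda\to1$ in probability and*
$$\frac{\ln D_2(F)}{\Lambda}\to2. \tag{3.3}$$

*(iii) If $U$ is not constant and $t=e^{z\Lambda}$ with $z$ fixed, then as $F\to0$,*
$$\frac{\ln\langle(\Delta x)^2\rangle}\Lambda\to\min(5z-1,\,2z+2)\quad(z>\tfrac13),\qquad\frac{\ln\langle x\rangle}\Lambda\to\min(3z-1,\,2z)\quad(z>\tfrac12). \tag{3.4}$$

For constant $U$, part (i) follows from (2.6) and the computation (3.13) below, with $D_2=\mathrm{Var}\,V(0)$. This is (1.3). From now on $U$ is not constant, so $b>0$.

### 3.1. Friction at high velocity

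Call a time $t$ *fast* if $|V(t)|\ge2C_0N_t$. At such times the momentum $MV$ oscillates with amplitude of order $1/|V|$, which hides the much smaller friction. The next lemma, proved in Appendix B, removes the oscillation.

**Lemma 1.** *Fix $\ell\in(0,1]$. There is a continuous process $P_t$ with $dP=\mu_t\,dt+\sigma_t\,dW_t$ such that, at all times,*
$$|P-MV|\le C,\qquad|\mu|\le C,\qquad|\sigma|\le C_1\ell,$$
*with $C_1$ independent of $\ell$. At fast times, $|P-MV|\le C/|V|$, $|\sigma|\le C|V|^{-3/2-H}$, and*
$$\mu=F+|V|^{-2-2H}\big(-b\,\mathrm{sgn}V+j_\pm(x)\big)+O\big(FV^{-2}+N|V|^{-2-2H-2\rho}\big), \tag{3.5}$$
$$\sigma^2=|V|^{-3-2H}\big(2k_BTb+l_\pm(x)\big)+O\big(N|V|^{-3-2H-2\rho}\big). \tag{3.6}$$
*Here $\pm$ is the sign of $V$, and $j_\pm,l_\pm$ are smooth periodic functions of mean zero.*

The terms $j_\pm$ and $l_\pm$ average out. Let $j$ be a smooth periodic function of mean zero, with periodic primitive $J$. Suppose that $|V|\ge r\ge1$ on $[s,t]$, and that a weight $\Omega$ satisfies $|\Omega|+|\Omega'|\le\Omega_0$ on the range of $V$. Differentiating $\Omega(V)J(x)/V$ and using $|\dot x-V|\le C_0N$, we obtain
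$$\Big|\int_s^t\Omega(V)j(x)\Big|\le\frac{C\Omega_0}r\Big(1+\int_s^tN\Big). \tag{3.7}$$

The mean friction is therefore $b|V|^{-2-2H}$, which balances $F$ at $V=V_c$. With $w(V)=V-V^{3+2H}V_c^{-2-2H}$ we have, for $V>0$,
$$F-bV^{-2-2H}=-bV^{-3-2H}w(V),\qquad\Lambda=\beta M\int_0^{V_c}w(V)\,dV. \tag{3.8}$$
This identifies $\Lambda$ as the barrier that separates small velocities from runaway.

### 3.2. Runaway time

Let $t_R$ be the first time at which $V\ge R$. The following two estimates are proved in Appendices C and D.

**Proposition 2.** *Let $0<\delta\le\frac14$. There are constants $R_0,C_2,C,c$, depending on $\delta$ but not on $F$, such that the following holds for $R\ge R_0+V_c^2$ and $L\ge1$. Outside an event of probability at most $CLe^{-cR^{2\rho}}$:*

*(a) $V(0)<R$, and on $[0,L]$ we have $V>-R$ and $N\le R^\rho$;*

*(b) if $t_R\le L$, then $\int_{t_R}^tg(x)$ stays in $[-1,1]$ for all $t\ge t_R$ and converges as $t\to\infty$.*

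*Furthermore,*
$$\mathbb P(t_R>L)\le CLe^{-cR^{2\rho}}+(1-p)^{\lfloor L/R^{C_2}\rfloor},\qquad p=R^{-C_2}e^{-(1+\delta)\Lambda}. \tag{3.9}$$

**Proposition 3.** *For every $\delta>0$ and all sufficiently small $F$,*
$$\mathbb P(t_{V_c}\le t)\le t\,e^{-(1-\delta)\Lambda}\qquad\text{for all }t\ge1. \tag{3.10}$$

For $F\to0$, write $\approx$ for equality up to a factor $e^{o(\Lambda)}$. Call a probability *negligible* if it is $o(e^{-n\Lambda})$ for every $n$. Choose $R=V_c^{2/\rho}$. Then $R\approx1$ and $F\approx1$. Since $R^{2\rho}=V_c^4$, the exceptional event in Proposition 2 is negligible whenever $\ln L=O(\Lambda)$. As $\delta$ is arbitrary, (3.9) and (3.10) give, for $t=e^{z\Lambda}$ with fixed $z>0$,
$$\mathbb P(t_R\le t/2)\approx\mathbb P(t_R\le t)\approx\min(te^{-\Lambda},1),\qquad\mathbb P(t_R>t)\text{ is negligible if }z>1. \tag{3.11}$$

### 3.3. Dynamical behaviors

*Case I* ($F$ is fixed and $t\to\infty$). Let $\Xi=\sup_t|\int_0^tg(x)|$. Apply Proposition 2 with $R=L^{\delta/(2C_2)}$ and $L\ge Ce^{(1+6\delta)\Lambda}$. For large $C$ we have $R\ge R_0+V_c^2$, because $\Lambda$ is proportional to $V_c^2$. Also
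$$p\lfloor L/R^{C_2}\rfloor\ge\tfrac12L^{1-\delta}e^{-(1+\delta)\Lambda}\ge\tfrac12L^\delta.$$
So, with probability at least $1-Ce^{-L^c}$, the integral $\int_0^\infty g(x)$ converges and $\Xi\le\|g\|_\infty L+1$. Hence $\Xi$ has all moments, and
$$\langle\Xi^2\rangle\le Ce^{2(1+6\delta)\Lambda}. \tag{3.12}$$
By (2.6), $V(t)-Ft/M$ converges almost surely and in mean square to a limit $V_\infty$.

Now integrate the three terms of $u_t(0)$ in (2.7) over time. The first is a centered, stationary, ergodic process, so its integral is $o(t)$ in both senses. The second contributes $Ft\,\tilde\chi_*(0)+O(1+\Xi)$, and the third contributes $O(Y)$. Therefore
$$x(t)=\frac{Ft^2}{2M}+\big(V_\infty+F\tilde\chi_*(0)\big)t+o(t). \tag{3.13}$$
This is (3.2), with $t_d=-MV_\infty/F-M\tilde\chi_*(0)$ and $D_2=\mathrm{Var}\,V_\infty$. Appendix C.6 shows that $V_\infty$ is unbounded above, so $D_2>0$. Part (i) is proved.

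*Case II* ($t\to\infty$, and then $F\to0$). Inequality (3.12) gives $\limsup(\ln D_2)/\Lambda\le2$.

For the lower bound take $R=V_c^{2/\rho}$ and $L=e^{2\Lambda}$. Outside a negligible event, $t_R\le L$, and Proposition 2(b) gives
$$MV_\infty=MR-Ft_R+O(1). \tag{3.14}$$
Thus $t_d=t_R+O(R/F)$, and (3.11) shows that $(\ln t_d)/\Lambda\to1$ in probability.

If the values of a random variable on two events $E_1$ and $E_2$ always differ by at least $d$, then its variance is at least $\mathbb P(E_1)\mathbb P(E_2)d^2$. Put $t'=e^{(1-\delta)\Lambda}$, and take $E_1=\{t_R\le t'/2\}$ and $E_2=\{t_R>t'\}$, with the negligible event removed. By (3.11), $\mathbb P(E_1)\approx e^{-\delta\Lambda}$ and $\mathbb P(E_2)\to1$. By (3.14), we may take $d\approx t'$ for the variable $V_\infty$. Hence $D_2\ge e^{(2-3\delta)\Lambda+o(\Lambda)}$, which proves part (ii).

*Case III* ($t=e^{z\Lambda}$ and $F\to0$). Keep the same $R$ and take $L=t$. Outside a negligible event, on $[0,t]$ we have:

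- $|V|\le R$ before $t_R$;
- $V(r)=R+F(r-t_R)/M+O(1)$ after $t_R$;
- $|v-V|\le C_0R^\rho$.

Consequently
$$x(t)=\frac F{2M}X+O(Rt),\qquad X=(t-t_R)_+^2. \tag{3.15}$$
By (2.6), (2.9) and (2.10), $\langle x^4(t)\rangle\le Ct^8$. So the negligible event does not matter, and (3.15) also holds in mean square.

For $z\le1$, (3.11) gives
$$\mathrm{Var}\,X\le t^4\,\mathbb P(t_R\le t)\approx t^5e^{-\Lambda}.$$
For $z>1$, we use $0\le t^2-X\le2t\min(t,t_R)$ and obtain $\mathrm{Var}\,X\le t^2e^{2\Lambda+o(\Lambda)}$.

For the lower bound, use $E_1$ and $E_2$ with $t'=\min(t,e^{(1-\delta)\Lambda})$. The values of $X$ on these events differ by at least $(t-t'/2)^2-(t-t')^2\ge tt'/4$. Therefore $\mathrm{Var}\,X\ge t^2t'^3e^{-\Lambda+o(\Lambda)}$. Letting $\delta\to0$, we find
$$\mathrm{Var}\,X\approx t^2\min(t,e^\Lambda)^3e^{-\Lambda}.$$
This dominates $(Rt)^2$ when $z>\frac13$.

Similarly, $\frac14t^2\,\mathbb P(t_R\le t/2)\le\langle X\rangle\le t^2\,\mathbb P(t_R\le t)$, and $\langle X\rangle$ dominates $Rt$ when $z>\frac12$. This proves (3.4) and completes the proof of the theorem.

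*Remark.* The exponent 5 arises because a fraction of order $te^{-\Lambda}$ of the particles has escaped by time $t$, and a typical escaped particle has covered a distance of order $t^2$. For the model of [8], namely $H=\frac12$ and $U=-U_0\cos kx$, formula (3.1) becomes
$$\Lambda=\frac{3(m+\xi/\lambda)}{10\,k_BT}\Big(\frac{\xi U_0^2}{2m^2F}\Big)^{2/3}.$$
It grows when $F$ or $T$ decreases, in agreement with the trends reported there.

## 4. Conclusion

The long-time ballistic diffusion of the tfLe holds in every tilted periodic potential, but its coefficient changes drastically. For a weak tilt it is controlled by the random delay before runaway, and $\ln D_2\simeq2\Lambda\propto F^{-1/(H+1)}$. The Hurst index thus appears in a long-time exponent, whereas for a free particle it enters the long-time law only through the mass $M$. Before the ballistic stage, the MSD grows like $t^5$ and the mean displacement like $t^3$.

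The small-force results are sharp on the logarithmic scale and do not determine the factors $e^{o(\Lambda)}$. We have not identified the MSD for $t\le e^{\Lambda/3}$, nor the limit distribution of the delay.

## Appendix A. Derivation of (2.4), (2.5) and (2.9)

The function $f(\infty)-f(t)$ is analytic for $\mathrm{Re}\,t>0$ and decays like $t^{H-1/2}e^{-\lambda t}$. The series of $K_H$ gives $f(t)=A_Ht^{2H}/\Gamma(1+2H)+O(t^2)$ near zero. Rotating the ray of integration continues $\mathcal M$ analytically to $|\arg(s+\lambda/2)|\le2\pi/3$. There, by Watson's lemma,
$$\mathcal M(s)=m+\xi A_Hs^{-2H}+O(|s|^{-2}),\qquad|s|\to\infty. \tag{A.1}$$
In particular, $\mathcal M$ has finitely many zeros in this sector.

The spectral density of $Z$ is $\mathcal S(\omega)=\Gamma^2(H+\frac12)(\lambda^2+\omega^2)^{-H-1/2}$. For $\mathrm{Re}\,s>0$,
$$s\mathcal M(s)=ms+\frac\xi\pi\int_{\mathbb R}\frac{s\,\omega^2\mathcal S(\omega)}{s^2+\omega^2}\,d\omega .$$
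The real part of the last term is the Poisson integral of $\xi\omega^2\mathcal S(\omega)$. It is therefore positive for $\mathrm{Re}\,s\ge0$, $s\ne0$. Since $\mathcal M(0)=M$, all zeros have negative real part. So $\mathcal M$ has no zeros in $\Sigma=\{|\arg(s+3\kappa)|\le\frac\pi2+\delta_0\}$ for small $\kappa,\delta_0>0$.

A function analytic in $\Sigma$ and of order $O(|s|^{-\gamma})$, $\gamma>0$, is the Laplace transform of an element of $S^\gamma$. For $\tau\ge1$, take the inversion contour along $\partial\Sigma$. For $\tau\le1$, take the rays $\arg s=\pm(\frac\pi2+\delta_0)$, joined by the arc $|s|=1/\tau$. Each derivative in $\tau$ adds a factor $s$.

Applying this to $\tilde\chi_*$, $1/\mathcal M-1/m$ and $\tilde h$ proves (2.4). The second contour uses only $|s|\ge1$, so it also applies to the remainders when $\tilde G=1/(s^2\mathcal M)$ and $\tilde h_1=\tilde h/s$ are expanded by (A.1). This proves (2.5).

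For (2.9), integration by parts turns the first term of (2.7) into
$$-\int_0^\infty h'(\tau+r)(W_t-W_{t-r})\,dr.$$
Its $n$-th derivative in $\tau$ is bounded by
$$CN_t\int_0^\infty(\tau+r)^{H-\frac32-n}\,r^\alpha e^{-\kappa r}\,dr.$$
Since $H-\frac12+\alpha=H'\in(0,1)$, this is $O(N_t)$ for $n=0$ and $O(N_t\tau^{H'-n})$ for $n\ge1$. The other two terms of (2.7) obey the same bounds, by (2.4), $H'<2H$, the boundedness of $g$ and the definition of $Y$.

## Appendix B. Derivation of Lemma 1

For a function $a$ vanishing on $[1,\infty)$ and a smooth periodic function $j=\sum_{k\ne0}j_ke^{ikx}$, put
$$\mathcal T[a,j]=\int_0^\infty a(\tau)\,j(y_t(\tau))\,d\tau.$$
By (2.8), for fixed $t'>t$,
$$d\,y_t(t'-t)=G(t'-t)(F+g(x))\,dt+h_1(t'-t)\,dW_t.$$
For $a\in C^1[0,\infty)$, apply Itô's formula to $a(t'-t)j(y_t(t'-t))$ and integrate over $t'$ by the stochastic Fubini theorem. The result is
$$d\mathcal T[a,j]=\Big\{-a(0)j(x)-\mathcal T[a',j]+(F+g(x))\mathcal T[aG,j']+\tfrac12\mathcal T[ah_1^2,j'']\Big\}dt+\mathcal T[ah_1,j']\,dW_t. \tag{B.1}$$

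Let $\phi$ be smooth, with $0\le\phi\le1$, equal to 1 near zero and vanishing on $[\ell,\infty)$. We claim that at fast times, for $\gamma>0$,
$$|\mathcal T[a,j]|\le C|V|^{-\gamma}\qquad(a\in S^\gamma), \tag{B.2}$$
$$\mathcal T[\phi\tau^{\gamma-1},j]=\Gamma(\gamma)\sum_k j_k(-ikv)^{-\gamma}e^{ikx}+O\big(N|V|^{-\gamma-1-H'}\big). \tag{B.3}$$

For (B.2), note from (2.9) that $|y_t'|\ge|V|/2$ and $|y_t^{(n+1)}|\le C|V|\tau^{-n}$ on $(0,1]$. Split $a$ by a smooth cutoff at $\tau\sim1/|V|$. The part near zero contributes $O(|V|^{-\gamma})$. In the other part, integrate by parts $n>\gamma$ times, using mean-zero periodic primitives of $j$. Each integration gains a factor $C/(|V|\tau)$, and
$$\int_{1/|V|}^1\tau^{\gamma-1}(|V|\tau)^{-n}\,d\tau\le C|V|^{-\gamma}.$$

For (B.3), interpolate linearly between $y_t(\tau)$ and $x+v\tau$. The interpolating paths satisfy the same derivative bounds. On $(0,1]$, the difference of the two endpoints is $N$ times a function with uniform $S^{2+H'}$ bounds. So (B.2), applied to the derivative in the interpolation parameter, gives the stated error. For the linear path we use the classical formula [16]
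$$\int_0^\infty\phi(\tau)\tau^{\gamma-1}e^{i\omega\tau}\,d\tau=\Gamma(\gamma)(-i\omega)^{-\gamma}+O(|\omega|^{-n})\qquad\text{for every }n.$$

Now define
$$P=MV+\mathcal T[\phi,g]+\mathcal T[\tau^2\phi,j_0],\qquad j_0=\frac{(UU')''}{2m}.$$
By (2.6) and (B.1), $\sigma=\mathcal T[\phi h_1,g']+\mathcal T[\tau^2\phi h_1,j_0']$ and
$$\begin{aligned}\mu={}&F+(F+g)\mathcal T[\phi G,g']-2\mathcal T[\tau\phi,j_0]+\tfrac12\mathcal T[\phi h_1^2,g'']\\&-\mathcal T[\phi',g]-\mathcal T[\tau^2\phi',j_0]+(F+g)\mathcal T[\tau^2\phi G,j_0']+\tfrac12\mathcal T[\tau^2\phi h_1^2,j_0''].\end{aligned}$$
The bounds claimed at all times are immediate. At fast times, (B.2) gives the bounds on $P-MV$ and $\sigma$. It also shows that the second line is $O(V^{-4})$ and that $F\,\mathcal T[\phi G,g']=O(FV^{-2})$.

In the remaining terms insert (2.5) and (B.3). All errors are $O(N|V|^{-2-2H-2\rho})$, by the choice of $\rho$. There are three main contributions.

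1. The term $\tau/m$ of $G$ contributes $UU'/(mv^2)$. This is cancelled by $-2\mathcal T[\tau\phi,j_0]$.

2. The term containing $h_1^2$ contributes $|v|^{-2-2H}$ times a periodic function of mean zero.

3. The term $\tau^{1+2H}$ of $G$ contributes
$$-\frac{\xi A_H}{m^2}\,g(x)\sum_kik\,g_k(-ikv)^{-2-2H}e^{ikx}.$$
Its average over $x$ is
$$\frac{\xi A_H}{m^2v}\cos\frac{\pi(1+2H)}2\sum_k|g_k|^2|kv|^{-1-2H}=-b\,\mathrm{sgn}(v)\,|v|^{-2-2H}.$$

In the same way,
$$\sigma=\frac{q\Gamma(H+\frac12)}m\sum_kik\,g_k(-ikv)^{-H-3/2}e^{ikx}+O\big(N|V|^{-3/2-H-2\rho}\big).$$
By Parseval's identity, the square of the main term has average $2k_BTb|v|^{-3-2H}$.

Finally, $v$ has the sign of $V$, and $|v|^{-\gamma}=|V|^{-\gamma}+O(N|V|^{-\gamma-1})$. This proves (3.5) and (3.6).

## Appendix C. Derivation of Proposition 2

Take $\ell=1$. Below, $s$ is a stopping time, and probabilities of events after $s$ are conditional on the past at $s$. In Appendices C and D, the constant implied by $O(\delta)$ does not depend on $\delta$.

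### C.1. Relaxation of the noise

By (2.10) and Markov's inequality, there is a constant $A_0$ with the following property. If $N_s\le R$, then $N\le A_0$ at time $s+\kappa^{-1}\ln R$ with probability at least $\frac12$. During this wait, $V$ and $\int g(x)$ change by $O(\ln R)$.

### C.2. Leaving the region of small velocities

*For every large $A$ there are $L_A,p_A>0$ such that, if $|V(s)|\le A$ and $N_s\le A$, then with probability at least $p_A$,*
$$\int_s^{s+L_A}g(x)\ge2MA,\qquad V(s+L_A)\ge A,\qquad N_{s+L_A}\le A_0. \tag{C.1}$$

We hold the particle near a maximum point $x_*$ of $g$, chosen within one period of $x(s)$. Put $g_*=g(x_*)>0$ and $L_1=\lceil8MA/g_*\rceil$. Let $\vartheta$ be smooth, equal to 0 on $[0,\frac12]$ and to 1 on $[1,\infty)$. On $[0,L_1]$, solve the Volterra equation
$$\bar x=\vartheta x_*+(1-\vartheta)\big[y_s+G*(F+g(\bar x))\big],$$
and set $\bar n=\vartheta\,[x_*-y_s-G*(F+g(\bar x))]$. Then $\bar x=y_s+G*(F+g(\bar x))+\bar n$, and $\bar x=x_*$ on $[1,L_1]$.

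We have $|\bar x'|\le CA$. For any $C^1$ function $\varphi$,
$$(G*\varphi)'''=\varphi'/m+\varphi(0)\chi'+\chi'*\varphi'.$$
Together with (2.9), this gives $\|\bar n\|_{C^3}\le CA^2$.

The function $[(s+\lambda)^3\tilde h_1(s)]^{-1}$ of the Laplace variable is analytic in $\Sigma$ and of order $|s|^{H-3/2}$. By Appendix A it is the transform of an integrable function $a$. Since $\bar n$ vanishes near zero, the control $e=a*(\partial_\tau+\lambda)^3\bar n$ satisfies $h_1*e=\bar n$ and $|e|\le CA^2$.

Consider the event that $W_{s+\tau}-W_s-\int_0^\tau e$ has $\alpha$-Hölder norm at most $\epsilon\le1$ on $[0,L_1]$. Centered balls in this norm have positive Wiener measure. By the Cameron–Martin formula [15], shifting such a ball by $\int e$ reduces its measure by at most the factor $\exp(-\frac12\int e^2)$. So the probability of the event is bounded below in terms of $A$ and $\epsilon$ alone.

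For small $\epsilon=\epsilon(A)$, equation (2.8) and Gronwall's inequality show that on this event $g(x(s+\tau))\ge g_*/2$ for $1\le\tau\le L_1$. Thus $\int_s^{s+L_1}g(x)\ge4MA-C$, and $N_{s+L_1}\le CA^2$ by (2.10). Waiting as in C.1 loses only $O(\ln A)$, which proves (C.1).

### C.3. One step at large velocity

Let $C_3$ be an absolute constant with $|w'|\le C_3-1$ on $[0,3V_c]$. Put $r=|V(s)|$ and
$$\theta=\beta\,[w(r)_++C_3\delta r]\quad\text{if }0<V(s)\le2V_c,\qquad\theta=0\quad\text{otherwise}.$$

*If $r$ exceeds a large constant and $N_s\le r^\rho$, then with probability at least $c\,e^{-\theta M\delta r}$ the following happens: $V$ reaches $V(s)+\delta r$ within time $Cr^{3+2H}$, and $N\le|V|^\rho$ on arrival.*

Let $E=F+r^{-2-2H}$. On the band $|V-V(s)|\le\delta r$ we have
$$F-b\,\mathrm{sgn}(V)|V|^{-2-2H}+\theta k_BTb|V|^{-3-2H}\ge cE. \tag{C.2}$$
This is clear for $V(s)<0$ and for $V(s)>2V_c$. In the remaining case it follows from (3.8), since $\theta k_BT-w(V)\ge\delta r$ and $F\le Cr^{-2-2H}$.

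Let $S$ be the first time at which $V$ reaches the edge of the band, or $N$ reaches $2r^\rho$, or $t-s=C_4r/E$. The large constant $C_4$ is chosen below. All times in $[s,S]$ are fast, and $\theta\le Cr$. By (3.5)–(3.7) and (C.2), for large $r$,
$$\int_s^t\big(\mu+\tfrac12\theta\sigma^2\big)\ge cE(t-s)-Cr^{-3-2H},\qquad s\le t\le S. \tag{C.3}$$

Let $\mathbb Q$ be the Girsanov measure under which $W$ has drift $\theta\sigma$ on $[s,S]$. This drift is at most 1 in size. The drift of $P$ becomes $\mu+\theta\sigma^2$, and its martingale part has quadratic variation at most $CC_4r^{-2-2H}/E\le CC_4$. With $\mathbb Q$-probability at least $\frac12$, for large $r$, this martingale stays below $r^{1/2}$ in size and all the relevant $\zeta_i$ are below $\ln r$.

On that event, (2.10) keeps $N$ below $2r^\rho$. By (C.3), $V$ does not reach the lower edge, and it reaches the upper edge before the time limit if $C_4$ is large. This takes time at least $cr$, so $N_S\le C\ln r\le|V(S)|^\rho$. Moreover, on the same event,
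$$\ln\frac{d\mathbb P}{d\mathbb Q}=-\theta(P_S-P_s)+\theta\int_s^S\big(\mu+\tfrac12\theta\sigma^2\big)\ge-\theta M\delta r-C,$$
where we used $|P-MV|\le C/r$. The claim follows.

### C.4. One attempt to escape

Suppose $V(s)\ge-R$ and $N_s\le R$. Fix a constant $A\ge A_0^{1/\rho}$ large enough for C.2 and C.3. We proceed in four stages, skipping those that are not needed:

1. wait as in C.1, after which $V\ge-2R$ and $N\le A_0$;
2. repeat C.3 until $V>-A$;
3. apply C.2 to reach $V\ge A$;
4. repeat C.3 until $V\ge R$.

There are $O(\ln R)$ steps, and their total duration is bounded by a power of $R$. The steps with $\theta\ne0$ start at velocities $r_i\le2V_c$ with $r_{i+1}-r_i=\delta r_i$. Comparing with a Riemann sum in (3.8), we get
$$\sum_i\theta_iM\delta r_i\le(1+O(\delta))\Lambda.$$
After renaming $\delta$, we conclude that $V$ reaches $R$ within time $R^{C_2}$ with probability at least the number $p$ in (3.9).

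### C.5. Motion beyond the critical velocity

Since $R\ge V_c^2$, we have $F^{-1}\le CR^{1+H}$. By (2.10), the event that $|V(0)|<R/2$ and $N\le R^\rho$ on $[0,L]$ fails with probability at most $CLe^{-cR^{2\rho}}$.

*Negative velocities.* If $-R\le V\le-R/2$ and $N\le R^\rho$, Lemma 1 gives $\mu\ge F/2$ and $\sigma^2\le F$, for large $R_0$. Suppose $V$ reaches $-R$ at a time $t\le L$. Let $n$ be the last earlier time at level $-R/2$, rounded up to an integer. Then
$$-\int_n^t\sigma\,dW-\frac12\int_n^t\sigma^2\ge P_n-P_t\ge\frac{MR}2-C.$$
The left side is the logarithm of a positive martingale starting from 1 at time $n$. The maximal inequality and a sum over $n$ bound the probability by $CLe^{-MR/2}$. This proves (a).

Attempts as in C.4, started at the times $iR^{C_2}$, now give (3.9).

*Positive velocities.* Suppose $V(s)\ge R$ and $N_s\le R^\rho$, and put $\bar V(t)=R+F(t-s)/M$. By (2.10), $N\le2\bar V^\rho$ for all $t\ge s$, except with probability
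$$C\sum_{i\ge0}e^{-c(R+Fi/M)^{2\rho}}\le Ce^{-c'R^{2\rho}}.$$
Stop when this bound fails or when $|\int_s^tg(x)|=1$. Until then $V\ge\bar V/2$, and Lemma 1 gives
$$\int|\mu-F|\le C\big(F^{-1}R^{-1-2H}+R^{-1}\big)\le CR^{-H},\qquad\int\sigma^2\le CF^{-1}R^{-2-2H}\le CR^{-1}.$$
So $|\int_s^t\sigma\,dW|$ stays below $\frac12$, except with probability $2e^{-cR}$. Since
$$\int_s^tg(x)=\int_s^t(\mu-F)+\int_s^t\sigma\,dW-\big[P-MV\big]_s^t,$$
the left side then never reaches 1 in size. Each term on the right converges as $t\to\infty$. Taking $s=t_R$ proves (b).

### C.6. Non-degeneracy of $V_\infty$

Fix $F$ and take any large $A$. With positive probability, $|V(0)|\le A$ and $N_0\le A$. Apply C.2 at $s=0$, and then the last argument of C.5 with $R=A$. With positive probability we obtain $V_\infty\ge A-1/M$. Hence $V_\infty$ is unbounded above.

## Appendix D. Derivation of Proposition 3

We may assume that $\delta$ is small and $t\le e^\Lambda$. Let $\psi$ be a $C^2$ function with
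$$\psi(0)=0,\qquad\psi'(P)=(1-\delta)\beta\,w(P/M)\quad\text{on }[0,MV_c],$$
extended so that $|\psi'|\le CV_c$ and $|\psi''|\le C$. Itô's formula gives
$$d\psi(P)=d\mathcal X+I\,dt,\qquad d\mathcal X=\psi'\sigma\,dW-\tfrac12\psi'^2\sigma^2dt,\qquad I=\psi'\mu+\tfrac12(\psi'^2+\psi'')\sigma^2,$$
and $e^{\mathcal X}$ is a martingale.

### D.1. The drift

Consider an interval $[n,t']$ on which $\delta V_c\le V\le(1-\delta)V_c$. At fast times, replace $\psi'(P)$ by $\psi'(MV)+O(1)$ and use (3.5), (3.6) and (3.8). The non-oscillating main part of $I$ is
$$-\delta(1-\delta)\beta b\,w^2(V)\,V^{-3-2H}\le-cV_c^{-1-2H}.$$
The error is $O(NV_c^{-1-2H-2\rho})$. The oscillating terms are controlled over the whole interval by (3.7).

At times that are not fast, $N>\epsilon V_c$ with $\epsilon=\delta/(2C_0)$. There $|I|\le\frac12\beta^2C_1^2\ell^2V_c^2+CV_c$. Combining the two cases, for small $F$,
$$\int_n^{t'}I\le1+\int_n^{t'}\big[\Theta(N)-cV_c^{-1-2H}\big], \tag{D.1}$$
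where
$$\Theta(y)=CV_c^{-1-2H-2\rho}\,y+4\beta^2C_1^2\ell^2\epsilon^{-2}\,(y-\epsilon V_c/2)_+^2 .$$

### D.2. The noise

Use (2.10) with $s=0$ and $\zeta_0=N_0$. The function $\Theta$ is convex and increasing, with $\Theta(0)=0$. Hence, for integers $n<n'$,
$$\int_n^{n'}\Theta(N)\le\sum_{i\ge0}a_i\,\Theta(C_*\zeta_i),\qquad0\le a_i\le1,\qquad\sum_ia_i\le n'-n.$$
The weights $a_i$ are deterministic, and $C_*$ does not depend on $\ell$.

Define the constant $\eta$ by $\eta\delta V_c^2=3\Lambda$. Choose $\ell$ so small that $8\eta\beta^2C_1^2\ell^2\epsilon^{-2}C_*^2\le c_0/2$. The Gaussian tails of $\zeta_i$ and the Cauchy–Schwarz inequality give, for small $F$,
$$\ln\big\langle e^{\eta\Theta(C_*\zeta_i)}\big\rangle\le CV_c^{-1-2H-2\rho}+Ce^{-c'V_c^2}\le\eta cV_c^{-1-2H},$$
with the constant $c$ of (D.1). Independence, Jensen's inequality and Chebyshev's inequality now yield
$$\mathbb P\Big(\int_n^{n'}\big[\Theta(N)-cV_c^{-1-2H}\big]>\delta V_c^2\Big)\le e^{-3\Lambda}.$$
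Sum this over the pairs $n<n'\le e^\Lambda+1$. Outside an event of probability $Ce^{-\Lambda}$, we obtain $\int_n^{t'}I\le2\delta V_c^2$ for every interval in (D.1) with integer $n$ and $t'\le e^\Lambda$.

### D.3. The passage

Since $\mathrm{Var}\,V(0)\le1/(\beta M)$ and $\Lambda\le\frac23\cdot\frac12\beta MV_c^2$, the event $V(0)\ge(1-\delta)V_c$ has probability at most $Ce^{-\Lambda}$.

Off this event, suppose $t_{V_c}\le t$, and let $t'$ be the first time at level $(1-\delta)V_c$. If $V\ge\delta V_c$ on $[0,t']$, put $n=0$. Otherwise let $n$ be the last earlier time at level $\delta V_c$, rounded up to an integer. In the second case $V(n)\le2\delta V_c$, because $|\dot V|\le C$.

In both cases (D.1) applies on $[n,t']$. Outside the exceptional event of D.2, it gives
$$\mathcal X_{t'}-\mathcal X_n\ge\psi(P_{t'})-\psi(P_n)-2\delta V_c^2\ge(1-O(\delta))\Lambda-\psi(P_n).$$
For each fixed $n$, the maximal inequality bounds the conditional probability of such an increase by $\exp[\psi(P_n)-(1-O(\delta))\Lambda]$.

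For $n\ge1$ we have $\psi(P_n)=O(\delta)\Lambda$. For $n=0$ we have
$$\psi(P_0)\le\tfrac12(1-\delta)\beta MV^2(0)+CV_c,$$
and the exponential of the right side has mean at most $Ce^{CV_c}$. Summing over $n\le t$, we arrive at
$$\mathbb P(t_{V_c}\le t)\le(t+1)\,e^{-(1-O(\delta))\Lambda}+Ce^{-\Lambda}.$$
Renaming $\delta$ proves (3.10).
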